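\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand\oo{\Omega}
\newcommand\boo{\overline\Omega}
\newcommand\R{\mathbb R}
\newcommand\sss{{\cal S}}
\newcommand\kk{{\cal K}}
\newcommand\jj{{\cal J}}
\newcommand\mm{{\cal M}}
\newcommand\uu{{\cal U}}
\newcommand\LL{{\cal L}}
\newcommand\lm{\lambda}
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\rd{\,{\rm d}}
\newcommand\ms{\mathsf m}
\newcommand\dir[1]{\langle #1\rangle}

\begin{document}

\begin{center}{\Large\bf Permanence and positive steady states of\\[2mm]
noncooperative nonlocal dispersal systems}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

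\begin{quote}
\noindent{\bf Abstract.} For reaction diffusion systems, invasion of the boundary states implies permanence, and permanence implies the existence of a positive steady state. Both principles rely on compactness, which is lost under nonlocal dispersal. We examine them for dissipative nonlocal dispersal systems with any number of components, arbitrary positive dispersal rates and no order structure. The first principle remains true, with generalized principal eigenvalues as invasion rates. The second remains true if the pointwise algebraic equations have totally disconnected solution sets, a condition which is generic and holds for standard epidemic and predator-prey models. Without this condition it is false: we construct a smooth permanent system of two equations whose only steady state is zero.
\end{quote}

\section{Introduction}

Two principles underlie much of the qualitative theory of population and epidemic models. The first says that all populations persist if the states in which some of them are missing can be invaded (\cite{Hu84,HW89,Sc00,HSZ01,GH03}). The second says that a system which persists in this sense has a positive steady state (\cite{HM82,Zh95,MZ05}). Neither needs a comparison principle, but both need compactness of the solution maps, at least in an asymptotic form. This compactness disappears when the Laplacian is replaced by an integral operator.

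Let $\oo\subset\R^N$ be a bounded smooth domain and $\sss=\{1,\cdots,n\}$. We study the problem
\begin{equation}\label{1.1}
\begin{cases}
u_{it}=d_i\displaystyle\int_\oo J_i(x,y)u_i(y,t)\rd y-d_i^*(x)u_i+f_i(x,u),&x\in\oo,\ t>0,\ i\in\sss,\\[2mm]
u(\cdot,0)=u_0\in L^\infty(\oo;\R^n_+),
\end{cases}
\end{equation}
under the following standing assumptions.
\begin{itemize}
\item[{\bf(J)}] $J_i\in C(\boo\times\boo)$, $J_i\ge0$, and $J_i(x,x)>0$ in $\boo$.
\item[{\bf(D)}] $d_i>0$, $d_i^*\in C(\boo)$, and $d_i^*(x)\ge d_i\int_\oo J_i(y,x)\rd y$.
\end{itemize}
Equality in {\bf(D)} is the Neumann type condition. The Dirichlet type condition $d_i^*=d_i$ is covered when $J_i(\cdot,x)$ is the restriction of a probability density. Put
\[(\jj u)_i(x)=d_i\int_\oo J_i(x,y)u_i(y)\rd y,\qquad F_i(x,u)=f_i(x,u)-d_i^*(x)u_i.\]
A steady state is a function $U\in L^\infty(\oo;\R^n_+)$ with $\jj U+F(x,U)=0$ a.e. Discontinuous steady states occur even for scalar equations (\cite{GHHMV}).

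The linearizations of \eqref{1.1} may have no principal eigenvalue (\cite{Cov,SZ10}), and the generalized principal eigenvalue is used in its place (\cite{BCV}). Wang and Zhang \cite{WZ} proved that its sign determines the global dynamics of cooperative subhomogeneous systems. Zhang and Zhao \cite{ZZ} extended the threshold theory to order-preserving systems which need not be differentiable at zero, and Bai and Li \cite{BL} treated two competing species. These works use monotonicity in place of compactness.

Outside the monotone class, the results known to us depend on the structure of a particular model. For the SIS model of Yang, Li and Ruan \cite{YLR}, the steady state problem reduces to one equation. Kuniya and Wang \cite{KW} studied uniform persistence for an SIR model, and obtained the endemic steady state when susceptible individuals do not move. Vo and Xin \cite{VX} proved persistence for noncooperative KPP systems by comparison with cooperative ones. In the West Nile virus model of \cite{WZ}, infected and susceptible individuals move and die at the same rates, which makes the limiting system cooperative. It is pointed out in \cite{WZ} that the theory of chain transitive sets applies to nonlocal problems only under extra conditions giving asymptotic compactness. This leaves a basic question: do the two principles hold for \eqref{1.1} with neither monotonicity nor compactness?

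The purpose of this paper is to answer this question. For $v\in\R^n$ we write $|v|=\sum_i|v_i|$, and $v\gg0$ means that all $v_i>0$. We fix nonempty subsets $\sss_k\subset\sss$, $k\in\kk=\{1,\cdots,m\}$, called {\it populations}. A population may be a species, or the infected classes of an epidemic model. The sets $\sss_k$ may overlap and need not cover $\sss$. We use the following assumptions.
\begin{itemize}
\item[{\bf(H1)}] $f$ and $D_uf$ are continuous in $\boo\times\R^n$. For $u\in\R^n_+$ we have $f_i(x,u)\ge0$ when $u_i=0$, and $\sum_i\alpha_if_i(x,u)\le\beta-\alpha\sum_i\alpha_iu_i$, where $\alpha_i,\alpha,\beta$ are positive constants.
\item[{\bf(H2)}] For $k\in\kk$ and $i\in\sss_k$, $f_i(x,u)=\sum_{j\in\sss_k}a^k_{ij}(x,u)u_j$, where $a^k_{ij}\in C(\boo\times\R^n_+)$ and $a^k_{ij}\ge0$ for $i\ne j$.
\item[{\bf(H3)}] If $I\subsetneq\sss$ meets every $\sss_k$, there are $i\notin I$ and $\tilde x\in\boo$ such that $f_i(\tilde x,u)>0$ for all $u\in\R^n_+$ with $\{j:u_j>0\}=I$.
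\end{itemize}
Thus {\bf(H1)} gives positivity and dissipativity, {\bf(H2)} says that an absent population stays absent, and {\bf(H3)} says that all components become positive when all populations are present. No monotonicity of $a^k_{ij}$ in $u$ is required.

Let $P_k(u)=\sum_{i\in\sss_k}\int_\oo u_i\rd x$. For $K\subset\kk$ and $\delta>0$, let $X_K^\delta$ be the set of $u\in L^\infty(\oo;\R^n_+)$ such that
\[\|u\|_\infty\le1/\delta,\qquad P_k(u)\ge\delta\ \ \mbox{for }k\in K,\qquad P_k(u)=0\ \ \mbox{for }k\notin K.\]
We call \eqref{1.1} {\it permanent} if there is $\eta>0$ with this property: for each $\delta>0$ there is $T>0$ such that
\begin{equation}\label{1.2}
\eta\le u_i(x,t;u_0)\le1/\eta\quad\mbox{a.e. in }\oo,\qquad\forall\,i\in\sss,\ t\ge T,\ u_0\in X^\delta_\kk.
\end{equation}

In applications the dynamics of the smaller communities are usually known, in the following form.
\begin{itemize}
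\item[{\bf(H4)}] For each $K\subsetneq\kk$ with $\bigcup_\delta X_K^\delta\ne\emptyset$, there is a steady state $E_K\in[C(\boo)]^n$ such that, for every $\delta>0$, $u(\cdot,t;u_0)\to E_K$ in $L^1$ as $t\to\infty$, uniformly in $u_0\in X^\delta_K$.
\end{itemize}
Let $E$ be one of these states. If $P_k(E)>0$, put $\lm_k(E)=0$. If $P_k(E)=0$, the linearization of the $k$-th population at $E$ is
\[\mathscr B_i[\phi]=d_i\int_\oo J_i(x,y)\phi_i(y)\rd y-d_i^*(x)\phi_i+\sum_{j\in\sss_k}a^k_{ij}(x,E(x))\phi_j,\qquad i\in\sss_k.\]
Denoting its $L^2$-adjoint by $\mathscr B^*$, we define the finite number
\begin{equation}\label{1.3}
\lm_k(E)=\sup\big\{\lm:\ \mathscr B^*[\psi]\ge\lm\psi\ \mbox{ for some continuous }\psi\gg0\mbox{ in }\boo\big\}.
\end{equation}
If the matrix $(a^k_{ij}(x,E(x)))$ is irreducible at one point, this is the generalized principal eigenvalue $\lm(\mathscr B)$. Indeed, \cite[Theorem A]{WZ} states that in this case
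\begin{equation}\label{1.4}
\lm(\mathscr B)=\sup\{\lm:\exists\,\phi\gg0,\ \mathscr B[\phi]\ge\lm\phi\}=\inf\{\lm:\exists\,\phi\gg0,\ \mathscr B[\phi]\le\lm\phi\}.
\end{equation}
(The normalization of the kernels in \cite{WZ} is immaterial, since they can be rescaled and extended.) The same holds for $\mathscr B^*$, and pairing the test functions gives $\lm(\mathscr B^*)=\lm(\mathscr B)$. Our first main result is as follows.

\begin{thmx}\label{thA}{\rm(Invasion implies permanence)} Assume {\bf(H1)}--{\bf(H4)}. If there are $p_1,\cdots,p_m>0$ such that
\[\sum_{k\in\kk}p_k\lm_k(E_K)>0\quad\mbox{for every state $E_K$ in {\bf(H4)}},\]
then \eqref{1.1} is permanent.
\end{thmx}

For $m=1$ the condition is just $\lm_1(E_\emptyset)>0$. Theorem \ref{thA} is deduced from Theorem \ref{t2.1}, which does not use {\bf(H4)} and allows arbitrary dynamics on the boundary.

For the second principle we need the pointwise solution sets
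\[Z(x,h)=\{v\in\R^n_+:\ h+F(x,v)=0\},\qquad x\in\boo,\ h\in\R^n,\]
and the following condition.
\begin{itemize}
\item[{\bf(L)}] If $w\in L^\infty(\oo;\R^n_+)$ and $h=\jj w\gg0$ in $\boo$, then $Z(x,h(x))$ is totally disconnected for a.e. $x\in\oo$.
\end{itemize}
Finite sets are totally disconnected, so {\bf(L)} requires neither uniqueness nor stability of the pointwise solutions.

\begin{thmx}\label{thB}{\rm(Permanence implies a positive steady state)} Assume {\bf(H1)}.
\begin{enumerate}[$(1)$]
\item If \eqref{1.1} is permanent and {\bf(L)} holds, then \eqref{1.1} has a steady state $U$ with $\eta\le U_i\le1/\eta$ a.e. for all $i\in\sss$.
\item Condition {\bf(L)} is generic in the death rates. That is, it holds with $f_i$ replaced by $f_i-a_i(x)u_i$ for all $a$ in a dense $G_\delta$ subset of $[C(\boo)]^n$.
\item Condition {\bf(L)} holds if $f$ is real analytic in $u\gg0$ and there is $j\in\sss$ such that the vectors $\partial_{u_l}F(x,u)$, $l\ne j$, are linearly independent whenever $u\gg0$ and $F(x,u)\ll0$.
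\end{enumerate}
\end{thmx}

For instance, (3) covers every analytic system of two equations with $\partial_{u_2}f_1\neq0$ for $u\gg0$. Our last result shows that {\bf(L)} cannot be removed, so the second principle is false in general.

\begin{thmx}\label{thC}{\rm(A permanent system with no positive steady state)} Let $\oo=(0,1)$, $n=2$ and $m=1$. There are positive symmetric $C^\infty$ kernels, with the Neumann type condition, and a $C^\infty$ function $f$ such that {\bf(H1)}--{\bf(H4)} hold, $E_\emptyset=0$ and $\lm_1(0)>0$. The system \eqref{1.1} is then permanent, but zero is its only steady state in $L^\infty(\oo;\R^2_+)$.
\end{thmx}

We briefly describe the proofs and their sources. We first extend the solution maps to a semiflow on a compact convex set of Young measures. Such measures have long been used to describe oscillations in noncompact evolution equations (\cite{BHJPS}), and the extension follows the method of characteristics for mean field equations (\cite{Do79}). A Harnack type inequality then allows us to apply the averaging and chain transitivity arguments of \cite{Hu84,HSZ01,GH03}.

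A fixed point theorem in this set gives only a stationary measure, which need not come from a function. The main step of the paper overcomes this difficulty. We perturb the semiflow by resetting the state at each point, at a small rate, to a chosen solution of the pointwise algebraic system. The perturbation preserves the fixed point index, and each of its stationary measures is a true steady state. To choose the pointwise solutions continuously in $L^1$, we use an idea of Bielawski and G\'orniewicz \cite{BG} for implicit differential equations. The example in Theorem \ref{thC} forces arbitrarily fine oscillations, in the spirit of the games without pure equilibria in \cite{KRS}.

The paper is organized as follows. Theorems \ref{thA}, \ref{thB} and \ref{thC} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}, respectively. In Section \ref{s5} we treat the West Nile virus model with four different dispersal operators. Section \ref{s6} contains a discussion and two more applications.

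\section{Proof of Theorem \ref{thA}}\label{s2}

In Sections \ref{s2} and \ref{s3} we assume {\bf(H1)}. Replacing $u_i$ by $\alpha_iu_i$, we may take all $\alpha_i=1$.

\subsection{A compact extension of the solution maps}

On a bounded subset of $\R^n_+$ we have $F_i(x,u)\ge-bu_i$ for some $b>0$. Hence Picard iteration for ${\rm e}^{bt}u$ gives a unique nonnegative local solution of \eqref{1.1}. Set $\kappa=\max_id_i\|J_i\|_\infty$. By {\bf(D)} and {\bf(H1)},
\begin{equation}\label{2.1}
\frac{\rm d}{{\rm d}t}\|u\|_{L^1}\le\beta|\oo|-\alpha\|u\|_{L^1},\qquad|u|_t\le\kappa\|u\|_{L^1}+\beta-\alpha|u|.
\end{equation}
Define
\[M_1=2\beta|\oo|/\alpha,\qquad M_2=2(\kappa M_1+\beta)/\alpha,\qquad Q=\{v\in\R^n_+:|v|\le M_2\}.\]
By \eqref{2.1} solutions are global, and solutions starting in a bounded subset of $L^\infty$ are uniformly bounded. They enter the positively invariant set
\[{\cal A}=\{u\in L^\infty(\oo;Q):\ \|u\|_{L^1}\le M_1\}\]
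within a common time.

Let $\Xi=\boo\times Q$. Denote by ${\cal P}$ the set of positive Borel measures on $\Xi$ whose first marginal is Lebesgue measure on $\oo$, with the weak-$*$ topology. Put
\[\ms_i(\nu)=\int v_i\rd\nu(x,v),\qquad P_k(\nu)=\sum_{i\in\sss_k}\ms_i(\nu),\qquad\mm=\Big\{\nu\in{\cal P}:\sum_{i\in\sss}\ms_i(\nu)\le M_1\Big\}.\]
Both ${\cal P}$ and $\mm$ are convex, compact and metrizable. A measurable function $u:\oo\to Q$ defines $\dir u\in{\cal P}$ by $\int\vp\rd\dir u=\int_\oo\vp(x,u(x))\rd x$. The map $u\mapsto\dir u$ is continuous for the $L^1$ norm.

\begin{lem}\label{l2.1} For each $\nu\in\mm$ there are $u^l\in{\cal A}$ such that $\dir{u^l}\to\nu$ and $\int_\oo u_i^l\rd x=\ms_i(\nu)$ for all $i$ and $l$.
\end{lem}

\begin{proof} Partition $\oo$ and $Q$ into finitely many Borel sets $\oo_r$ and $Q_s$ of diameter less than $1/l$. Split each $\oo_r$ into sets $\oo_{rs}$ of measure $\nu(\oo_r\times Q_s)$. On $\oo_{rs}$, let $u^l$ be the $\nu$-average of $v$ over $\oo_r\times Q_s$. This preserves the integrals, and the convergence follows from uniform continuity of the test functions.
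\end{proof}

For $\nu\in\mm$ and $W\in C(\Xi;\R^n)$, set
\[(\jj_\nu W)_i(x)=d_i\int J_i(x,y)W_i(y,w)\rd\nu(y,w).\]
Consider the ordinary differential equation in $C(\Xi;\R^n)$
\begin{equation}\label{2.2}
Y_t=\jj_\nu Y+F(x,Y),\qquad Y(0,x,v)=v.
\end{equation}
As above, its solution $Y=Y(t,x,v;\nu)$ is nonnegative and satisfies \eqref{2.1}, with $\int|Y|\rd\nu$ in place of $\|u\|_{L^1}$. So $Y$ is global and takes values in $Q$. We define $\Phi_t\nu\in\mm$ by
\[\int\vp\rd\Phi_t\nu=\int\vp(x,Y(t,x,v;\nu))\rd\nu(x,v),\qquad\vp\in C(\Xi).\]

\begin{lem}\label{l2.2} $\Phi$ is a continuous semiflow on $\mm$, and $\Phi_t\dir{u_0}=\dir{u(\cdot,t;u_0)}$ for $u_0\in{\cal A}$.
\end{lem}

\begin{proof} Uniqueness gives $u(x,t;u_0)=Y(t,x,u_0(x);\dir{u_0})$ and
\[Y(t+s,x,v;\nu)=Y(t,x,Y(s,x,v;\nu);\Phi_s\nu).\]
It remains to prove continuity. Let $\nu_l\to\nu$, and let $Y^l$ and $Y$ be the corresponding solutions. For a constant $C$ independent of $l$,
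\[\|Y^l(t)-Y(t)\|_\infty\le\int_0^t\Big(C\|Y^l(s)-Y(s)\|_\infty+\|(\jj_{\nu_l}-\jj_\nu)Y(s)\|_\infty\Big)\rd s.\]
The functions $J_i(x,\cdot)Y_i(s,\cdot,\cdot)$, with $x\in\boo$ and $0\le s\le T$, form a compact subset of $C(\Xi)$. So the last norm tends to zero uniformly on $[0,T]$. By Gronwall's inequality, $Y^l\to Y$ uniformly on $[0,T]\times\Xi$. The joint continuity of $\Phi$ follows.
\end{proof}

\subsection{A general criterion for permanence}

Assume now {\bf(H2)}. For $k\in\kk$ and $\nu\in\mm$, consider the linear system
\begin{equation}\label{2.3}
W_{it}=(\jj_\nu W)_i-d_i^*(x)W_i+\sum_{j\in\sss_k}a^k_{ij}(x,Y(t,x,v;\nu))W_j,\qquad i\in\sss_k.
\end{equation}
It preserves nonnegativity, and $(Y_i)_{i\in\sss_k}$ is one of its solutions. Write $\|W\|_\nu=\int|W|\rd\nu$. Let $W^{(i)}$ be the solution whose initial value is the constant unit vector $e_i$, and put
\[G_k(t,\nu)=\min_{i\in\sss_k}\|W^{(i)}(t)\|_\nu.\]
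The argument of Lemma \ref{l2.2} shows that $G_k(t,\cdot)$ is continuous on $\mm$.

\begin{lem}\label{l2.3} There are $b,c_0>0$ such that the following hold for all $\nu\in\mm$ and $t,s\ge0$.
\begin{enumerate}[$(1)$]
\item If $W$ is $Y$ or a nonnegative solution of \eqref{2.3}, then each component satisfies
\[W_i(t+s)\ge{\rm e}^{-bs}W_i(t),\qquad W_i(t+1)\ge c_0\int W_i(t)\rd\nu\quad\mbox{in }\Xi.\]
In particular, $G_k>0$.
\item Every nonnegative solution of \eqref{2.3} satisfies
\begin{equation}\label{2.4}
\|W(t+1+s)\|_\nu\ge c_0\,G_k(s,\Phi_{t+1}\nu)\,\|W(t)\|_\nu.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof} (1) In both cases $W_{it}\ge(\jj_\nu W)_i-bW_i$ with a uniform $b$. This gives the first inequality. Iterating the integral form of the differential inequality, we obtain
\[W_i(t+s,x,v)\ge{\rm e}^{-bs}\frac{(d_is)^l}{l!}\int J_i^{(l)}(x,y)W_i(t,y,w)\rd\nu(y,w),\]
where $J_i^{(l)}$ is the $l$-th iterated kernel on $\oo$. Since $J_i$ is positive near the diagonal and $\boo$ is compact and connected, $J_i^{(l)}$ has a positive minimum for some $l$. Take $s=1$.

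(2) Let $\widetilde W^{(i)}$ be the solutions defining $G_k(\cdot,\Phi_{t+1}\nu)$. The function $\widetilde W^{(i)}(s,x,Y(t+1,x,v;\nu))$ solves \eqref{2.3} from time $t+1$ on, with initial value $e_i$. By (1) and positivity,
\[W(t+1+s,x,v)\ge c_0\sum_{i\in\sss_k}\Big(\int W_i(t)\rd\nu\Big)\widetilde W^{(i)}(s,x,Y(t+1,x,v;\nu)).\]
Summing the components and integrating against $\nu$ gives \eqref{2.4}.
\end{proof}

By {\bf(H2)} and Lemma \ref{l2.3}(1), the sets $\{P_k=0\}$ and $\{P_k>0\}$ are positively invariant. Put $\rho=\min_kP_k$ and $\partial\mm=\{\nu\in\mm:\rho(\nu)=0\}$. For integers $t\ge1$, define
\[r_k(t,\nu)=\begin{cases}\ln\big[P_k(\Phi_t\nu)/P_k(\nu)\big],&P_k(\nu)>0,\\[1mm]\ln\big[c_0G_k(t-1,\Phi_1\nu)\big],&P_k(\nu)=0.\end{cases}\]
The second expression is continuous on $\mm$. By \eqref{2.4}, it does not exceed the first one where $P_k>0$. Hence $r_k(t,\cdot)$ is lower semicontinuous on $\mm$.

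We call a set $L\subset\partial\mm$ {\it invadable} if there is $p\in\R^m_+$ such that
\[\limsup_{t\to\infty}\frac1t\sum_{k\in\kk}p_kr_k(t,\nu)>0,\qquad\forall\,\nu\in L.\]
Recall that a compact set $L=\Phi_1L$ is {\it internally chain transitive} if, for every $\ep>0$, any two of its points are joined by an $\ep$-pseudo-orbit of $\Phi_1$ lying in $L$. For a continuous map of a compact metric space, omega limit sets have this property, and so do Hausdorff limits of sets with this property (\cite[Section 2]{HSZ01}).

\begin{theo}\label{t2.1} Assume {\bf(H1)}--{\bf(H3)}. If every internally chain transitive subset of $\partial\mm$ is invadable, then \eqref{1.1} is permanent.
\end{theo}

\begin{proof} {\it Step 1: An invadable set $L$ has a neighborhood which contains no forward $\Phi_1$-orbit with $\rho>0$}. The set
\[{\cal O}=\Big\{\nu\in\mm:\ \sum_kp_kr_k(t,\nu)>1\mbox{ for some integer }t\ge1\Big\}\]
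is open and contains $L$. Along an orbit with $\rho>0$ which stays in ${\cal O}$, the function $\sum_kp_k\ln P_k$ would increase by more than one infinitely often. This is impossible, as $P_k\le M_1$.

{\it Step 2: There is $\eta_0>0$ such that, whenever $\rho(\nu)>0$, we have $\rho(\Phi_t\nu)>\eta_0$ for some integer $t\ge1$}. Otherwise there are $\nu_l$ with $\rho(\nu_l)>0$ whose omega limit sets under $\Phi_1$ lie in $\{\rho\le1/l\}$. A subsequence of these sets converges in the Hausdorff metric to an internally chain transitive set $L\subset\partial\mm$. For a large $l$, the orbit of $\nu_l$ eventually stays in the neighborhood of $L$ given by Step 1. This is a contradiction.

{\it Step 3: A uniform bound for $\rho$}. Let $\delta>0$. Since $\{\rho\ge\delta\}$ is compact, the time in Step 2 can be chosen at most $T_\delta$ on this set. An orbit which has entered $\{\rho>\eta_0\}$ thus returns to it at intervals of length at most $T_{\eta_0}$. By Lemma \ref{l2.3}(1),
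\[\rho(\Phi_t\nu)\ge\eta_1:=\eta_0{\rm e}^{-bT_{\eta_0}}\quad\mbox{whenever }\rho(\nu)\ge\delta,\ t\ge T_\delta.\]

{\it Step 4: Pointwise bounds}. Let $\rho(\nu)>0$ and $I(t)=\{i:\ms_i(\Phi_t\nu)>0\}$. This set is nondecreasing in $t$ and meets every $\sss_k$. Suppose that $I(t)=I(t+2)=I\ne\sss$, and take $i$ and $\tilde x$ from {\bf(H3)}. At time $t+1$, the components $Y_j$ with $j\in I$ have a positive lower bound, and the others vanish $\nu$-a.e. So $f_i(x,Y)\ge0$ holds $\nu$-a.e., and by compactness the inequality is strict for $x$ near $\tilde x$. Then $\ms_i(\Phi_s\nu)$ has a positive derivative at $s=t+1$, although it vanishes on $[t,t+2]$. This contradiction shows that $I(2n)=\sss$.

By compactness, there is $\eta_2>0$ such that $\ms_i(\Phi_{2n}\nu)\ge\eta_2$ for all $i$ when $\rho(\nu)\ge\eta_1$. Step 3 and Lemma \ref{l2.3}(1) now give
\[Y_i(t,x,v;\nu)\ge c_0\eta_2\quad\mbox{whenever }\rho(\nu)\ge\delta,\ t\ge T_\delta+2n+1.\]
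Finally, solutions starting in $X^\delta_\kk$ lie in ${\cal A}$ at a common time. At that time all $P_k$ have a common positive lower bound, because $u_{it}\ge-Cu_i$. This proves \eqref{1.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}] We show that $\partial\mm$ itself is invadable. Let $\nu\in\partial\mm$, $K=\{k:P_k(\nu)>0\}$ and $E=E_K$. Being a steady state, $E$ lies in ${\cal A}$. The functions $u^l$ of Lemma \ref{l2.1} belong to one set $X_K^\delta$, so {\bf(H4)} gives
\[\int|v-E(x)|\rd\Phi_t\nu=\lim_{l\to\infty}\|u(\cdot,t;u^l)-E\|_{L^1}\to0\quad\mbox{as }t\to\infty.\]
Thus $\Phi_t\nu\to\dir E$. It suffices to prove that
\begin{equation}\label{2.5}
\liminf_{t\to\infty}r_k(t,\nu)/t\ge\lm_k(E),\qquad k\in\kk.
\end{equation}
If $P_k(E)>0$, then $P_k(\nu)>0$ and $r_k(t,\nu)$ is bounded, so \eqref{2.5} holds.

Let $P_k(E)=0$ and $\lm<\lm_k(E)$, and take $\psi$ as in \eqref{1.3}. For the measure $\dir E$, the function $w=W^{(i)}(t,x,E(x))\ge0$ solves $w_t=\mathscr B[w]$. Therefore $\frac{\rm d}{{\rm d}t}\int_\oo\psi\cdot w\ge\lm\int_\oo\psi\cdot w$, and so $G_k(s,\dir E)\ge2c\,{\rm e}^{\lm s}$ with $c>0$ independent of $s$. For fixed $s$, continuity gives $G_k(s,\Phi_t\nu)\ge c\,{\rm e}^{\lm s}$ for all large $t$. Iterating \eqref{2.4}, we see that every nonnegative solution of \eqref{2.3} with $\|W(0)\|_\nu>0$ satisfies
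\[\liminf_{t\to\infty}\frac1t\ln\|W(t)\|_\nu\ge\frac{\lm s+\ln(c_0c)}{s+1}.\]
The same is true with $\Phi_1\nu$ in place of $\nu$. We apply this to $(Y_i)_{i\in\sss_k}$ if $P_k(\nu)>0$, and to the solutions $W^{(i)}$ for $\Phi_1\nu$ if $P_k(\nu)=0$. Letting $s\to\infty$ and then $\lm\to\lm_k(E)$ gives \eqref{2.5}. Theorem \ref{t2.1} completes the proof.
\end{proof}

\begin{remark}\rm In Theorem \ref{t2.1} the weights may depend on the set. For example, suppose that {\bf(H4)} holds and the points $\dir{E_K}$ are the only internally chain transitive subsets of $\partial\mm$. Then \eqref{2.5} shows that it is enough to have $\max_k\lm_k(E_K)>0$ for each $K$.
\end{remark}

\section{Proof of Theorem \ref{thB}}\label{s3}

For $\nu\in{\cal P}$, define $h_\nu\in[C(\boo)]^n$ by
\[h_{\nu,i}(x)=d_i\int J_i(x,y)w_i\rd\nu(y,w).\]
The map $\nu\mapsto h_\nu$ is affine and continuous. We have $h_\nu=\jj\bar\nu$, where $\bar\nu\in L^\infty(\oo;Q)$ is the density of the measure $\omega\mapsto\int_{\omega\times Q}v\rd\nu$. If $\nu\in\mm$, then $|h_\nu|\le\kappa M_1$.

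\subsection{A continuous choice of pointwise solutions}

A set ${\cal N}\subset L^1(\oo;\R^n)$ is {\it decomposable} if $\chi_\omega u+(1-\chi_\omega)w\in{\cal N}$ for all $u,w\in{\cal N}$ and all measurable $\omega\subset\oo$. We use the following theorem of Fryszkowski \cite{Fr} (see also \cite{BC}): {\it a lower semicontinuous set-valued map from a compact metric space to $L^1(\oo;\R^n)$, with nonempty closed decomposable values, has a continuous selection}. The way we apply it goes back to \cite{BG}.

\begin{lem}\label{l3.1} Assume {\bf(L)}. Let ${\cal C}\subset\mm$ be compact, with $h_\nu\gg0$ in $\boo$ for all $\nu\in{\cal C}$. Then there is a continuous map $\sigma:{\cal C}\to L^1(\oo;Q)$ such that $\sigma(\nu)(x)\in Z(x,h_\nu(x))$ for a.e. $x$.
\end{lem}

\begin{proof} Let $\Gamma$ be the set of pairs $(x,h)$ such that $h\gg0$, $|h|\le\kappa M_1$ and $Z(x,h)$ is totally disconnected. For such a pair, $h_i+F_i(x,v)>0$ if $v_i=0$, and $\sum_i(h_i+F_i(x,v))<0$ if $|v|\ge M_2$. So $Z(x,h)$ is a compact subset of ${\rm int}\,Q$, and the field $h+F(x,\cdot)$ points strictly inward on $\partial Q$. Its Brouwer degree on ${\rm int}\,Q$ is therefore $(-1)^n$.

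Call an open set $O\subset Q$ {\it essential} for $(x,h)$ if this field has no zero on $\partial O$ and has nonzero degree on $O$. Let $Z_e(x,h)$ be the set of points every neighborhood of which contains an essential set. It is a closed subset of $Z(x,h)$.

Every essential set $O$ meets $Z_e(x,h)$. Indeed, $Z(x,h)\cap O$ is compact and totally disconnected, so it is a finite disjoint union of compact sets of arbitrarily small diameter. By additivity of the degree, $O$ contains the closure of an essential set of arbitrarily small diameter. Repeating this gives nested essential sets shrinking to a point of $Z_e(x,h)\cap O$. In particular $Z_e(x,h)\ne\emptyset$. An essential set remains essential when $(x,h)$ changes slightly, so $Z_e$ is lower semicontinuous on $\Gamma$.

Let $\nu\in{\cal C}$. By {\bf(L)}, the map $x\mapsto Z_e(x,h_\nu(x))$ is defined and lower semicontinuous on a set of full measure, hence it is measurable. The set ${\cal N}(\nu)$ of its measurable selections is nonempty by the Kuratowski--Ryll-Nardzewski theorem. It is clearly closed in $L^1$ and decomposable. Given $u\in{\cal N}(\nu)$ and $\nu_l\to\nu$, choose $u^l\in{\cal N}(\nu_l)$ with
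\[|u^l(x)-u(x)|={\rm dist}\big(u(x),Z_e(x,h_{\nu_l}(x))\big)\quad\mbox{a.e.}\]
The right side tends to zero a.e., so $u^l\to u$ in $L^1$. Thus ${\cal N}$ is lower semicontinuous, and Fryszkowski's theorem applies.
\end{proof}

\subsection{The existence of a positive steady state}

The set ${\cal P}$ is a compact convex metrizable subset of a locally convex space, hence an absolute retract. So the fixed point index ${\rm ind}(\Psi,\uu)$ is defined for open $\uu\subset{\cal P}$ and continuous $\Psi:\overline\uu\to{\cal P}$ without fixed points on $\overline\uu\setminus\uu$. It is invariant under homotopies of such maps and equals one for a constant map into $\uu$. If it is nonzero, then $\Psi$ has a fixed point (\cite{GD}).

\begin{proof}[Proof of Theorem \ref{thB}(1)] {\it Step 1: The index of $\Phi_\tau$}. With $\eta$ from \eqref{1.2}, set $2\gamma=\eta\min_{i,x}d_i\int_\oo J_i(x,y)\rd y>0$ and
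\begin{align*}
{\cal C}&=\{\nu\in\mm:\ h_{\nu,i}\ge\gamma\mbox{ in }\boo,\ i\in\sss\},\\
\uu&=\Big\{\nu\in{\cal P}:\ h_{\nu,i}>\gamma\mbox{ in }\boo,\ i\in\sss;\ \ \sum_i\ms_i(\nu)<M_1\Big\}.
\end{align*}
The set ${\cal C}$ is compact, and it is nonempty by permanence. The set $\uu$ is convex and open in ${\cal P}$, and $\overline\uu\subset{\cal C}$.

On ${\cal C}$ we have $\ms_i\ge\gamma/\kappa$. So the approximations of all $\nu\in{\cal C}$ given by Lemma \ref{l2.1} lie in one set $X_\kk^\delta$. By \eqref{1.2} and Lemma \ref{l2.2}, there is $T>0$ such that all components of $h_{\Phi_t\nu}$ are at least $2\gamma$ for $\nu\in{\cal C}$ and $t\ge T$. Also $\sum_i\ms_i(\Phi_t\nu)<M_1$ for $t>0$, by \eqref{2.1}. Therefore
\begin{equation}\label{3.1}
\Phi_t({\cal C})\subset\uu,\qquad t\ge T.
\end{equation}
The linear homotopy from $\Phi_T$ to a constant in $\uu$ gives ${\rm ind}(\Phi_T,\uu)=1$. By \eqref{3.1}, every periodic or stationary point of $\Phi$ in ${\cal C}$ lies in $\uu$. A homotopy in time then yields
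\begin{equation}\label{3.2}
{\rm ind}(\Phi_\tau,\uu)=1,\qquad\forall\,\tau>0.
\end{equation}

{\it Step 2: The resetting perturbation}. Take $\sigma$ from Lemma \ref{l3.1}. For $\tau>0$ and $0\le\theta\le1$, define the continuous map $\Psi_{\tau,\theta}:{\cal C}\to{\cal P}$ by
\[\Psi_{\tau,\theta}(\nu)=(1-\theta)\Phi_\tau\nu+\theta\dir{\sigma(\nu)}.\]
Suppose that
\[\Psi_{\tau_l,\theta_l}(\nu_l)=\nu_l\to\nu,\qquad\tau_l\to0,\qquad\theta_l/\tau_l\to\ep\in[0,\infty).\]
We claim that
\begin{equation}\label{3.3}
\Phi_t\nu=\nu\ \mbox{ for all }t\ge0\ \mbox{ if }\ep=0,\qquad\nu=\dir{\sigma(\nu)}\ \mbox{ if }\ep>0.
\end{equation}

Let $\vp$ and $\nabla_v\vp$ be continuous on $\Xi$. By \eqref{2.2},
\[\frac{\rm d}{{\rm d}t}\int\vp\rd\Phi_t\nu=\int\big(h_{\Phi_t\nu}(x)+F(x,v)\big)\cdot\nabla_v\vp\rd\Phi_t\nu,\]
and the right side is continuous in $(t,\nu)$. We write the fixed point equation as
\[(1-\theta_l)\frac{\Phi_{\tau_l}\nu_l-\nu_l}{\tau_l}=\frac{\theta_l}{\tau_l}\big(\nu_l-\dir{\sigma(\nu_l)}\big),\]
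test it with $\vp$, and let $l\to\infty$. This gives
\begin{equation}\label{3.4}
\int(h_\nu+F)\cdot\nabla_v\vp\rd\nu=\ep\Big(\int\vp\rd\nu-\int\vp\rd\dir{\sigma(\nu)}\Big).
\end{equation}

Let $X(t,x,v)$ solve the frozen equation $X_t=h_\nu(x)+F(x,X)$ with $X(0)=v$. It stays in $Q$ for $t\ge0$. The function $\vp^t(x,v)=\vp(x,X(t,x,v))$ is an admissible test function in \eqref{3.4}, and $\partial_t\vp^t=(h_\nu+F)\cdot\nabla_v\vp^t$. Since $\sigma(\nu)(x)$ is an equilibrium of the frozen equation for a.e. $x$, the integral $\int\vp^t\rd\dir{\sigma(\nu)}$ does not depend on $t$. Hence
\[y(t)=\int\vp^t\rd\nu-\int\vp\rd\dir{\sigma(\nu)}\]
satisfies $y'=\ep y$. Moreover, $y$ is bounded on $[0,\infty)$.

If $\ep>0$, this forces $y(0)=0$. The test functions are dense in $C(\Xi)$, so $\nu=\dir{\sigma(\nu)}$. If $\ep=0$, then $y$ is constant, so $\nu$ is invariant under the frozen flow. Then $\jj_\nu X(t)=h_\nu$, which means that $X$ solves \eqref{2.2}, and $\Phi_t\nu=\nu$. This proves \eqref{3.3}.

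{\it Step 3: Conclusion}. There is $\ep\in(0,1)$ such that $\Psi_{\tau,\theta}$ has no fixed point in ${\cal C}\setminus\uu$ when $0<\tau\le\ep$ and $0\le\theta\le\ep\tau$. Otherwise the first case of \eqref{3.3} would give a stationary point of $\Phi$ in the compact set ${\cal C}\setminus\uu$, contrary to \eqref{3.1}.

Fix this $\ep$. By \eqref{3.2} and a homotopy in $\theta$, the map $\Psi_{\tau,\ep\tau}$ has a fixed point in $\uu$ for each $\tau\in(0,\ep]$. Let $\nu\in{\cal C}$ be a limit point of these fixed points as $\tau\to0$. By the second case of \eqref{3.3}, $\nu=\dir U$ with $U=\sigma(\nu)$. So $h_\nu=\jj U$ and $\jj U+F(x,U)=0$ a.e. As $U\in X^\delta_\kk$, the bounds for $U$ follow from \eqref{1.2}.
\end{proof}

\subsection{The condition {\bf(L)}}

\begin{proof}[Proof of Theorem \ref{thB}(2)] For $v\gg0$ put $g_i(x,h,v)=(h_i+F_i(x,v))/v_i$. If $h\gg0$, the pointwise solutions for $f_i-a_i(x)u_i$ are exactly the points $v\gg0$ with $g(x,h,v)=a(x)$. For $R\in\mathbb N$, define the closed set
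\[\Sigma_R=\big\{(x,h,z):\ g(x,h,v)=z\mbox{ and }\det D_vg(x,h,v)=0\mbox{ for some }v\in[1/R,R]^n\big\}.\]
By Sard's theorem, its section at each $(x,h)$ has measure zero. The closure ${\cal H}_R$ of $\{\jj w:0\le w_i\le R\}$ in $[C(\boo)]^n$ is compact. Set
\[\Theta_R(a)=\sup_{h\in{\cal H}_R}\big|\{x\in\oo:(x,h(x),a(x))\in\Sigma_R\}\big|.\]
The measure on the right is upper semicontinuous in $(h,a)$, by Fatou's lemma. So $\{\Theta_R<1/R\}$ is open.

We show that this set is dense. Fix $a$ and $r>0$, and let $\pi$ be the uniform probability measure on $[-r,r]^n$. By the construction in Lemma \ref{l2.1} and approximation in $L^1$, there are continuous $\xi_l:\boo\to[-r,r]^n$ with $\dir{\xi_l}\to{\rm d}x\otimes\pi$. Let $h_l\to h$ in ${\cal H}_R$. The images of ${\rm d}x$ under $x\mapsto(x,h_l(x),a(x)+\xi_l(x))$ converge weakly to the image of ${\rm d}x\otimes\pi$ under $(x,\xi)\mapsto(x,h(x),a(x)+\xi)$. By Fubini's theorem the limit gives no mass to the closed set $\Sigma_R$, so the masses of $\Sigma_R$ tend to zero. Since ${\cal H}_R$ is compact, $\Theta_R(a+\xi_l)\to0$.

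Now let $a$ belong to the dense $G_\delta$ set $\bigcap_R\{\Theta_R<1/R\}$, and let $h=\jj w\gg0$. The sets $\{x:(x,h(x),a(x))\in\Sigma_R\}$ increase with $R$ and have measure less than $1/R$ for large $R$. So they are all null. For a.e. $x$, every solution of $g(x,h(x),v)=a(x)$ is therefore nondegenerate, hence isolated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(3)] Fix $x$ and $h\gg0$. By {\bf(H1)}, $Z=Z(x,h)$ is a compact subset of $\{v\gg0\}$, and $F(x,\cdot)\ll0$ on it. Let $z\in Z$. By the rank assumption and the implicit function theorem, some $n-1$ of the equations define near $z$ an analytic arc parametrized by $v_j$. The remaining equation is analytic on this arc. So either $z$ is isolated in $Z$, or $Z$ contains a subarc around $z$. Hence $v_j$ has no maximum on the compact set of nonisolated points of $Z$. This set must be empty, and $Z$ is finite.
\end{proof}

\section{Proof of Theorem \ref{thC}}\label{s4}

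Here the unknowns are $(u,v)$, $\sss_1=\{1\}$, and a bar denotes the integral over $(0,1)$.

{\it Step 1: The construction}. Take $d_i=d_i^*=1$ and
\[J_1(x,y)=1-k(x-y),\qquad k(z)=2\sum_{l\ge1}200^{-l}\cos2\pi lz,\qquad J_2\equiv1.\]
Then $|k|<1/90$, and {\bf(J)} and {\bf(D)} hold with equality in {\bf(D)}. The operator $({\cal T}w)(x)=\int_0^1k(x-y)w(y)\rd y$ annihilates constants and has the eigenvalue $200^{-l}$ on $\cos2\pi lx$ and $\sin2\pi lx$. So $\int_0^1w\,{\cal T}w>0$ for every nonzero $w$ of mean zero.

Choose $\zeta\in C_c^\infty((-1,1))$ with $\sum_{l\in\mathbb Z}\zeta(r-l)^2=1$ for all $r$. Set $\xi_s=0$ for $s\le0$, and
\[\xi_s(x)=\frac14\sum_{l\ge1}\zeta(1+1/s-l)\cos2\pi lx\quad\mbox{for }s>0.\]
At most two terms are nonzero, and they have $1/s<l<2+1/s$. Thus
\begin{equation}\label{4.1}
\overline{\xi_s}=0,\qquad|\xi_s|<\frac12,\qquad\overline{\xi_s^2}=\frac1{32}\ \ \mbox{for }s>0.
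\end{equation}
Although $\overline{\xi_s^2}$ jumps at $s=0$, the function $g(x,s)=({\cal T}\xi_s)(x)$ is $C^\infty$. Indeed, as $s\to0^+$, each of its derivatives is bounded by $200^{-1/s}$ times a power of $1/s$. Also $|g|<1/100$.

Choose $C^\infty$ functions $p,q,\chi$ on $\R$ with the following properties on $[0,\infty)$:
\begin{itemize}
\item $p$ is nondecreasing, $p\le-20$ on $[0,1]$, $p=0$ on $[3,5]$, and $p(u)\ge u^2$ for $u\ge6$;
\item $|q|\le\frac1{10}$, $q=0$ on $[0,2]$, and $q(u)=\frac1{10}\big[(u-4)^2-\frac1{32}\big]$ on $[3,5]$;
\item $\chi(0)=0$, $\chi'(0)=1$, $0<\chi(u)\le1$ for $u>0$, and $\chi(u)=1$ for $u\ge1$.
\end{itemize}
Put $S(u,v)=2v-2u-q(u)-8$, and consider
\begin{equation}\label{4.2}
\begin{cases}
u_t=\bar u-{\cal T}u-\chi(u)\big[4+p(u)+S(u,v)-g(x,S(u,v))\big],\\[1mm]
v_t=\bar v-2v+2u+q(u).
\end{cases}
\end{equation}
This is \eqref{1.1} with $f_1=u-\chi(u)[\,\cdots]$ and $f_2=-v+2u+q(u)$.

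{\it Step 2: Permanence}. We have $-S\le2u+9$ on $\R^2_+$, and $p$ grows at least quadratically. So $f_1+f_2\le\beta-(u+v)$ for some $\beta$, and {\bf(H1)} holds. Since $f_1/u$ is smooth, {\bf(H2)} holds. Since $f_2(x,u,0)>0$ for $u>0$, {\bf(H3)} holds. If $u\equiv0$, then $\bar v$ decays like ${\rm e}^{-t}$, which gives {\bf(H4)} with $E_\emptyset=0$. The linearization of the first equation at zero is $\phi\mapsto\bar\phi-{\cal T}\phi+(4-p(0))\phi$. Its principal eigenfunction is constant, and $\lm_1(0)=5-p(0)>0$. By Theorem \ref{thA}, \eqref{4.2} is permanent.

{\it Step 3: Estimates for a steady state}. Let $(u,v)$ be a steady state. If $u=0$, then $v=0$. Suppose that $\bar u>0$, and write $\mu=\bar u-4$ and $\bar q=\int_0^1q(u)\rd x$. The second equation says that $2v-2u-q(u)=\bar v$, and integration gives $\bar v=2\bar u+\bar q$. Hence $S(u,v)$ is a.e. equal to the constant
\begin{equation}\label{4.3}
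s=2\mu+\bar q.
\end{equation}
The first equation becomes
\begin{equation}\label{4.4}
\bar u-{\cal T}u=\chi(u)\big[4+p(u)+s-{\cal T}\xi_s\big].
\end{equation}
Its left side lies between $\bar u/2$ and $2\bar u$. If $\bar u\ge6$, the right side would exceed $2\bar u$ on the set $\{u\ge6\}$, which has positive measure. So $\bar u<6$ and $s<5$. Then the bracket in \eqref{4.4} is negative where $u\le1$. Thus $u>1$ a.e., $\chi(u)=1$, and
\begin{equation}\label{4.5}
p(u)+{\cal T}(u-\xi_s)=\mu-s=-\mu-\bar q.
\end{equation}
Here $|{\cal T}(u-\xi_s)|<1/10$ and $|\bar q|\le1/10$. If $\mu>1/2$, then $p(u)<0$ and so $u<3$ a.e., which contradicts $\bar u>4$. If $\mu<-1/2$, then $p(u)>0$ and so $u>5$ a.e., which contradicts $\bar u<4$. Therefore $|\mu|\le1/2$.

{\it Step 4: The contradiction}. By \eqref{4.1}, the function $z=\bar u+\xi_s$ takes values in $[3,5]$. So $p(z)=0$, and $u-z$ has mean zero. Multiplying \eqref{4.5} by $u-z$ and integrating, we get
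\[\int_0^1\big(p(u)-p(z)\big)(u-z)\rd x+\int_0^1(u-z)\,{\cal T}(u-z)\rd x=0.\]
Both terms are nonnegative, so $u=z$. Now \eqref{4.5} gives $s=\mu=-\bar q$. In particular $|s|\le1/10$, and by the definition of $q$,
\[-s=\frac1{10}\Big(s^2+\overline{\xi_s^2}-\frac1{32}\Big).\]
If $s>0$, the left side is negative and the right side is positive. If $s\le0$, the left side is nonnegative, while the right side is at most $\frac1{10}\big(\frac1{100}-\frac1{32}\big)<0$. Both cases are impossible, and the proof is complete.\hfill$\Box$

\begin{remark}\rm Condition {\bf(L)} fails for \eqref{4.2} at $h\equiv(4,8)$, since $Z(x,h)$ contains the parabolic arc $\{S(u,v)=0,\ 3\le u\le5\}$. Note also that no solution of \eqref{4.2} with $u_0\not\equiv0$ converges in $L^1$, because its limit would be a positive steady state.
\end{remark}

\section{A West Nile virus model}\label{s5}

Write $\LL_j\phi=d_j\int_\oo J_j(x,y)\phi(y)\rd y-d_j^*(x)\phi$. Let $H_u,H_i$ be the densities of susceptible and infected birds, and $V_u,V_i$ those of mosquitoes. With $H=H_u+H_i$ and $V=V_u+V_i$, the model is
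\begin{equation}\label{5.1}
\begin{cases}
H_{ut}=\LL_1H_u+a_1H-\mu_1H_u-c_1HH_u-\ell_1H_uV_i,\\
H_{it}=\LL_2H_i+\ell_1H_uV_i-\mu_2H_i-c_1HH_i,\\
V_{ut}=\LL_3V_u+a_2V-\mu_3V_u-c_2VV_u-\ell_2H_iV_u,\\
V_{it}=\LL_4V_i+\ell_2H_iV_u-\mu_4V_i-c_2VV_i.
\end{cases}
\end{equation}
All coefficients are continuous in $\boo$, with $a_k,c_k>0$ and $\mu_j,\ell_k\ge0$, and $\ell_1\ell_2>0$ at some point $\tilde x$. In \cite{WZ} the global dynamics are determined when $\LL_1=\LL_2$, $\LL_3=\LL_4$, $\mu_1=\mu_2$ and $\mu_3=\mu_4$, so that $H$ and $V$ solve logistic equations. We drop these equalities. Infection may thus change both the movement and the mortality of the hosts and vectors.

Let ${\cal G}_1=\LL_1+a_1-\mu_1$ and ${\cal G}_2=\LL_3+a_2-\mu_3$, and assume that $\lm({\cal G}_1)>0$ and $\lm({\cal G}_2)>0$. Then the logistic equations ${\cal G}_1\mathsf H=c_1\mathsf H^2$ and ${\cal G}_2\mathsf V=c_2\mathsf V^2$ have continuous positive solutions (\cite[Theorem B(1)]{WZ}). Define
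\[\mathscr B=\begin{pmatrix}\LL_2-\mu_2-c_1\mathsf H&\ell_1\mathsf H\\ \ell_2\mathsf V&\LL_4-\mu_4-c_2\mathsf V\end{pmatrix}.\]
The populations are the birds $\sss_1=\{1,2\}$, the mosquitoes $\sss_2=\{3,4\}$, and the infected classes $\sss_3=\{2,4\}$.

\begin{theo}\label{t5.1} Assume that $\lm({\cal G}_k)>0$, $k=1,2$.
\begin{enumerate}[$(1)$]
\item If $\lm(\mathscr B)>0$, then \eqref{5.1} is permanent and has a steady state all of whose components have positive lower bounds.
\item If $\lm(\mathscr B)<0$, then $(\mathsf H,0,\mathsf V,0)$ is locally exponentially stable in $L^\infty$, so \eqref{5.1} is not permanent.
\end{enumerate}
\end{theo}

\begin{proof} (1) {\it Step 1: The conditions {\bf(H1)}--{\bf(H3)}}. The sum of the reaction terms is at most $a_1H-c_1H^2+a_2V-c_2V^2$, which gives {\bf(H1)}. Condition {\bf(H2)} holds with
\[(a^1_{ij})=\begin{pmatrix}a_1-\mu_1-c_1H-\ell_1V_i&a_1\\ \ell_1V_i&-\mu_2-c_1H\end{pmatrix},\quad(a^3_{ij})=\begin{pmatrix}-\mu_2-c_1H&\ell_1H_u\\ \ell_2V_u&-\mu_4-c_2V\end{pmatrix},\]
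and $(a^2_{ij})$ analogous to $(a^1_{ij})$. Let $I$ be as in {\bf(H3)}. If $1\notin I$, then $2\in I$ and $f_1=a_1H_i>0$. The case $3\notin I$ is similar. Otherwise exactly one of $2$ and $4$ is missing from $I$, and its infection term is positive at $\tilde x$.

{\it Step 2: The condition {\bf(H4)}}. Let $K\subsetneq\{1,2,3\}$. All estimates below are uniform in $u_0\in X_K^\delta$. Since one population is absent, $H_uV_i\equiv H_iV_u\equiv0$. So $\frac{\rm d}{{\rm d}t}\int_\oo H_i\le-\int_\oo c_1H_i^2$, and $H_i\to0$ in $L^1$. From $H_{it}\le\kappa\|H_i\|_{L^1}-d_2^*H_i$ we then get $H_i\to0$ in $L^\infty$.

Suppose that $1\in K$. The term $a_1H_i$ gives a positive lower bound for $\int_\oo H_u$ at time $1$. As in Lemma \ref{l2.3}(1), $H_u$ then has a positive pointwise lower bound at each time $t\ge2$. Given a small $\ep>0$, we have $H_i\le\ep$ for $t\ge t_0\ge2$, and therefore
\[-c_1\ep H_u\le H_{ut}-{\cal G}_1H_u+c_1H_u^2\le a_1\ep.\]
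Let $c=\min c_1\mathsf H$ and $C=\max\,(1+a_1)/\mathsf H$. By comparison, $\underline\theta(t)\mathsf H\le H_u\le\overline\theta(t)\mathsf H$ for $t\ge t_0$, where
\[\underline\theta'=c\,\underline\theta\,(1-C\ep-\underline\theta),\qquad\overline\theta'=c(1-\overline\theta)+C\ep,\]
with $\underline\theta(t_0)>0$ small and $\overline\theta(t_0)$ large. As $\ep$ is arbitrary, $H_u\to\mathsf H$. The same argument applies to the mosquitoes. So {\bf(H4)} holds, and the states $E_K$ are $0$, $(\mathsf H,0,0,0)$, $(0,0,\mathsf V,0)$ and $(\mathsf H,0,\mathsf V,0)$.

{\it Step 3: Permanence}. At a state $E_K$ without birds, the adjoint linearization for the birds is
\[(\psi_1,\psi_2)\mapsto\big({\cal G}_1^*\psi_1,\ a_1\psi_1+\LL_2^*\psi_2-\mu_2\psi_2\big).\]
Taking for $\psi_2$ a small positive constant in \eqref{1.3}, we find $\lm_1(E_K)\ge\lm({\cal G}_1)>0$. Likewise $\lm_2(E_K)>0$ at a state without mosquitoes. At $(\mathsf H,0,\mathsf V,0)$ we have $\lm_1=\lm_2=0$ and $\lm_3=\lm(\mathscr B)>0$. Theorem \ref{thA} applies with $p_1=p_2=1$ and $p_3>0$ small.

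{\it Step 4: The steady state}. We check Theorem \ref{thB}(3) with $j=4$. Let $u\gg0$ and $F(x,u)\ll0$. Put $z=(H_u,H_i)^{\sf T}$ and $M=(a^1_{ij})-{\rm diag}(d_1^*,d_2^*)$. The matrix $M$ is cooperative and $Mz=(F_1,F_2)^{\sf T}\ll0$. So $M$ is invertible and $-M^{-1}\ge0$. The Jacobian of $(F_1,F_2)$ with respect to $z$ is $M-c_1z\,(1,1)$, and its determinant is
\[\big(1-c_1(1,1)M^{-1}z\big)\det M\ne0.\]
In the same way, the Jacobian of $(F_3,F_4)$ with respect to $(V_u,V_i)$ is nonsingular. Since $F_1$ and $F_2$ do not depend on $V_u$, the vectors $\partial_{H_u}F$, $\partial_{H_i}F$ and $\partial_{V_u}F$ are linearly independent. So {\bf(L)} holds, and Theorem \ref{thB}(1) gives the steady state.

(2) The linearization at $(\mathsf H,0,\mathsf V,0)$ is block triangular, with diagonal blocks $\mathscr B$, ${\cal G}_1-2c_1\mathsf H$ and ${\cal G}_2-2c_2\mathsf V$. Each block maps some continuous $\phi\gg0$ to a strictly negative function. For $\mathscr B$ this follows from \eqref{1.4}, and for the others we take $\mathsf H$ and $\mathsf V$. By comparison, each block generates an exponentially decaying semigroup on $L^\infty$. The principle of linearized stability finishes the proof.
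\end{proof}

\section{Discussions}\label{s6}

\subsection{General discussion}

The generalized principal eigenvalue governs permanence far beyond cooperative systems, and no principal eigenfunction or restriction on the size of the dispersal rates is needed. The theory of chain transitive sets is available as well, once it is applied in $\mm$. The real difference from local diffusion appears in the steady state problem. There permanence is sufficient for generic systems by Theorem \ref{thB}, but not for all smooth systems by Theorem \ref{thC}.

Some questions remain. The steady state in Theorem \ref{thB} is bounded and measurable, and we make no claim about its continuity, uniqueness or stability. If $Z(x,(\jj U)(x))$ is a single point for every $x$, then this point depends continuously on $x$, and $U$ has a continuous representative. We have not treated the critical case of a zero invasion rate, or components with $d_i=0$. We do not know whether {\bf(L)} can be omitted from Theorem \ref{thB}(1) for all real analytic $f$.

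\subsection{More applications}

In the two models below, all coefficients are continuous and positive in $\boo$, and the operators $\LL_j$ are unrelated to one another.

\medskip\noindent{\bf An SEIRS model with general incidence}

Consider
\[\begin{cases}
S_t=\LL_1S+\Lambda-\mu_1S-g(x,S,I)I+\omega R,\\
E_t=\LL_2E+g(x,S,I)I-(\mu_2+\sigma)E,\\
I_t=\LL_3I+\sigma E-(\mu_3+\gamma)I,\\
R_t=\LL_4R+\gamma I-(\mu_4+\omega)R.
\end{cases}\]
Here $g$ has the regularity in {\bf(H1)} and is real analytic in $(S,I)\gg0$, with $g(x,0,I)=0$ and $g>0$ for $S>0$. No monotonicity or concavity is assumed. With the single population $\{E,I\}$, conditions {\bf(H1)}--{\bf(H3)} are immediate. When $E=I=0$, the system is affine and contracts in $L^1$. So {\bf(H4)} holds with the state $(\mathsf S,0,0,0)$, where $\LL_1\mathsf S+\Lambda-\mu_1\mathsf S=0$. The Jacobian of $(F_1+F_2,F_3,F_4)$ with respect to $(S,E,R)$ is triangular with nonzero diagonal, so Theorem \ref{thB}(3) applies. Hence the system is permanent and has an endemic steady state whenever
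\[\lm\begin{pmatrix}\LL_2-\mu_2-\sigma&g(x,\mathsf S,0)\\ \sigma&\LL_3-\mu_3-\gamma\end{pmatrix}>0.\]

\medskip\noindent{\bf The Rosenzweig--MacArthur model}

Consider
\[u_t=\LL_1u+u(a-cu)-\frac{buv}{1+eu},\qquad v_t=\LL_2v+\frac{\theta buv}{1+eu}-\mu v,\]
with the prey and the predator as the two populations. Condition {\bf(H1)} holds with weights $\max\theta$ and $1$, {\bf(H2)} is clear, and {\bf(H3)} is vacuous. Assume that $\lm(\LL_1+a)>0$, and let $\mathsf U$ be the positive steady state of the prey alone. As in Step 2 of the proof of Theorem \ref{t5.1}, {\bf(H4)} holds with the states $(0,0)$ and $(\mathsf U,0)$. Since $\partial_vF_1<0$ for $u>0$, {\bf(L)} holds. Taking $p_1=1$ and $p_2>0$ small, we conclude that the system is permanent and has a coexistence steady state whenever
\[\lm\Big(\LL_2+\frac{\theta b\,\mathsf U}{1+e\mathsf U}-\mu\Big)>0.\]

\medskip In both models, if the displayed eigenvalue is negative, the argument of Theorem \ref{t5.1}(2) shows that the disease-free or predator-free state is locally exponentially stable. So the threshold for permanence is sharp.

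\end{document}
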